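\documentclass{amsart}
\usepackage{amssymb,amscd,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\Jb}{{\overline{\mathcal J}}}
\newcommand{\Pth}{{\mathcal P}}
\newcommand{\ot}{\otimes}
\newcommand{\veps}{\varepsilon}
\newcommand{\et}{\tilde e}
\newcommand{\ft}{\tilde f}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hw}{hw}

\begin{document}

\title[Inverse scattering for all states]{Inverse scattering transform for all states of the periodic soliton cellular automata of nonexceptional type}
\author{Claude}
\date{Autonomous unpublished manuscript}

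\begin{abstract}
We construct action-angle variables for the periodic soliton cellular automaton on an arbitrary tensor product of Kirillov--Reshetikhin crystals of any nonexceptional affine type. Neither evolvability of the state nor positivity of the vacancy numbers is assumed. A level set of integral soliton content is the quotient of an ultradiscrete Jacobi variety by a finite Weyl group. The content can also be fractional, and the level set is then a fixed point set in such a quotient. As applications we solve the initial value problem and obtain formulas for periods and for the number of states.
\end{abstract}

\maketitle

\section{Introduction}

Kuniba, Takagi and Takenouchi \cite[Theorem 3.12]{KTT} identified every level set $\Pth(m)$ of the periodic box-ball system with an ultradiscrete Jacobi variety $\J(m)$ on which the time evolutions are linear. Their system is the case $\g=A^{(1)}_1$, $B=(B^{1,1})^{\ot L}$ of the automata introduced in \cite{KT1,KT2}. Kuniba and Sakamoto \cite{KS} extended the theorem to the homogeneous $A^{(1)}_1$ chain of higher spin. Kuniba and Takagi \cite{KTa} developed a version for $A^{(1)}_n$ and $(B^{1,1})^{\ot L}$ that rests on several conjectures. Tropical spectral curves give another approach to some of the flows in type $A$ \cite{Iw,IKT}.

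The theorem of \cite{KTT} covers all states. The level sets of \cite{KS,KTa} contain only states on which every time evolution is defined, and this is a real restriction. The following $A^{(1)}_2$ example is taken from \cite{KT1}:
\begin{equation}\label{eq:intro}
112233\;\longrightarrow\;213213\;\longrightarrow\;
311223\ \text{ or }\ 223311 .
\end{equation}
Each arrow is produced by a periodic carrier in $B^{2,1}$, and the second state has two carriers with different outputs. The Bethe ansatz at $q=0$ assigns $12$ solutions to the soliton content of $112233$, whereas the cyclic shifts of the states in \eqref{eq:intro} number only $9$. We shall see that these $9$ states are the orbits of a reflection acting on the $12$ solutions.

This phenomenon is general. For every nonexceptional affine Lie algebra $\g$, every tensor product $B$ of Kirillov--Reshetikhin (KR) crystals and every integral content $m$, we prove
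\begin{equation}\label{eq:result}
\Pth(m)\;\cong\;\J(m)/W(m).
\end{equation}
Here $\Pth(m)$ contains all states of dominant weight and content $m$. The group $W(m)$ is a product of Weyl groups of Levi subalgebras, read off from the zeros of the vacancy numbers. It is trivial in the case of \cite{KTT}. The remaining states, such as $213$, have fractional content and are described by applying \eqref{eq:result} to a power of $B$.

The paper is organized as follows. Section \ref{sec:2} defines the automata. Section \ref{sec:ism} constructs the action and angle variables and states the main results, Theorems \ref{th:phi} and \ref{th:main}. For $\g\ne A^{(2)}_{2n}$ they also determine exactly which time evolutions are defined on a whole level set of integral content. Section \ref{sec:ba} compares the results with the Bethe ansatz at $q=0$, and Section \ref{sec:sum} summarizes them.

The main proofs occupy the appendices. Appendix \ref{app:kkr} concerns the Kerov--Kirillov--Reshetikhin (KKR) bijection, and Appendix \ref{app:cut} constructs the inverse scattering map. Appendix \ref{app:move} shows that every state comes from a periodic rigging with finitely many extra strings, and determines when two such data give the same state. Appendix \ref{app:main} removes the extra strings with the help of perfect crystals. This is where $W(m)$ appears.

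The slides, the concatenation of rigged configurations and the idea of applying the KKR map to a long power $p^{\ot N}$ are taken from \cite{KTT}. Lemma \ref{lem:cut} uses a toppling argument of the kind familiar from sandpiles. The reflection in Lemma \ref{lem:loc} resembles Saito's reflection on $B(\infty)$ \cite{Sa}, with complementation of riggings acting as the $*$-involution as in \cite{SaS}.

\section{Periodic soliton cellular automata}\label{sec:2}

\subsection{Crystals and combinatorial $R$}
Let $\g$ be a nonexceptional affine Lie algebra with Dynkin vertices $0,1,\dots,n$. We assume $\g\ne A^{(2)}_{2n}$ except in Sections \ref{subsec:a2n} and \ref{subsec:a2nproof}. The vertices $a\ne0$ are called \emph{colors}. The classical simple roots and fundamental weights are $\alpha_a$ and $\varpi_a$, and $C_{ab}=\langle\alpha_a^\vee,\alpha_b\rangle$. Put $c_a=2$ if $\g$ is $B^{(1)}_n$ or $C^{(1)}_n$ and $\alpha_a$ is short, and $c_a=1$ otherwise.

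A \emph{node} is a pair $s=(a,j)$ of a color $a$ and a \emph{length} $j\ge1$. Its \emph{height} is $j/c_a$. For an integer $\ell$, let $S_\ell$ be the set of nodes of height at most $\ell$. Let $\T=\bigoplus_s\Z e_s$, ordered componentwise, and put $e_{(a,0)}=0$ and $|t|=\sum_s|t_s|$.

Let $B^s=B^{a,j}$ be the KR crystal and $u_s$ its element of weight $j\varpi_a$. Tensor products follow Kashiwara's convention, as in \cite{KTT}. A \emph{path} is an element of some $B^{s_1}\ot\cdots\ot B^{s_r}$, and its \emph{degree} is $e_{s_1}+\dots+e_{s_r}$. We identify paths related by the combinatorial $R$. By the Yang--Baxter equation, a path of degree $t+t'$, where $t,t'\ge0$, factors uniquely as $x\ot y$ with $\deg x=t$ and $\deg y=t'$. We write $x^N$ for $x^{\ot N}$.

A \emph{vacuum} is a product of elements $u_s$. The \emph{depth} of $x$ is the number of simple roots by which $\wt x$ lies below the weight of the vacuum of the same degree. A path is \emph{highest} if $\et_1,\dots,\et_n$ annihilate it, and $\hw x$ is the highest path in the classical component of $x$. A left factor of a highest path is highest.

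\begin{lemma}\label{lem:hw}
The number of operators $\et_a$ needed to raise $z$ to $\hw z$ is bounded in terms of $\max_{a\ne0}\veps_a(z)$. If $p,p'$ have dominant weights and $\hw p^N=\hw p'^N$ for all $N$, then $p=p'$.
\end{lemma}

\begin{proof}
Put $\lambda=\sum_a\veps_a(z)\varpi_a$ and $\kappa=\wt\hw z$. The irreducible module $V(\lambda+\wt z)$ occurs in $V(\lambda)\ot V(\kappa)$. Hence $V(\kappa)$ occurs in $V(\lambda)^*\ot V(\lambda+\wt z)$, and $\kappa-\wt z\le\lambda-w_0\lambda$. If $\wt p$ is dominant, then $\veps_a(p^N)=\veps_a(p)$. So all but boundedly many of the $N$ factors of $\hw p^N$ equal $p$.
\end{proof}

\subsection{Time evolution}
Fix a tensor product $B$ of KR crystals and let $L\in\T$ be its degree. Its elements are the \emph{states}. A \emph{carrier} of a state $p$ is a path $v$ such that
\begin{equation}\label{eq:car}
v\ot p=p'\ot v
\end{equation}
for some state $p'$. If $p$ has a carrier in $B^s$ and all such carriers give the same $p'$, we call $p$ \emph{$T_s$-evolvable} and put $T_s(p)=p'$.

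The signature argument in the proof of \cite[Proposition 2.3]{KTT} involves one color at a time and applies to every $\g$. It shows that a relation \eqref{eq:car} persists, with another carrier, when a Weyl group element is applied to $p$ and $p'$. We may therefore consider states of dominant weight only.

\section{Inverse scattering method}\label{sec:ism}

\subsection{Action variable}
For $t,\nu\in\T$ define the vacancy numbers by $P(t,\nu)=h(t)-A\nu$, where
\begin{equation}\label{eq:va}
h(t)_{(a,j)}=\sum_l\min(j,l)\,t_{(a,l)},\qquad
A_{(a,j),(b,k)}=C_{ab}\min(c_bj/c_a,\,k).
\end{equation}
There are $d_a>0$ such that $A$ is symmetric and positive definite for the pairing $\nu\cdot P=\sum d_a\nu_{(a,j)}P_{(a,j)}$. Taking second differences in $j$, with $P_{(a,0)}=0$, gives
\begin{equation}\label{eq:dd}
t_s=2P_s-P_{(a,j-1)}-P_{(a,j+1)}+2\nu_s-\sum_{s'}G_{ss'}\nu_{s'}
\qquad(s=(a,j)).
\end{equation}
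The $G_{ss'}$ are nonnegative integers that vanish unless $s,s'$ have adjacent colors. Conversely, given $\nu$, every integer vector $P$ that is eventually constant in $j$ equals $P(t,\nu)$ for the $t$ in \eqref{eq:dd}.

The KKR map $\phi$ sends a highest path to a multiset of strings $(s,J)$, where $J\in\Z$ is the rigging. The vector counting the strings at each node is the \emph{configuration}.

\begin{proposition}\label{pr:m}
For every state $p$ of dominant weight the limit
\[
m(p)=\lim_{N\to\infty}\tfrac1N\bigl(\text{configuration of }\phi(\hw p^N)\bigr)
\]
exists. It is rational and finitely supported, and $P(L,m(p))\ge0$. If $p$ is highest, then $m(p)$ is the configuration of $\phi(p)$.
\end{proposition}

The proof is in Appendix \ref{app:move}. A \emph{content} is a finitely supported rational vector $m\ge0$ such that $p_s:=P_s(L,m)\ge0$ for all $s$. Its level set is
\[
\Pth(m)=\{p\in B\mid \wt p\text{ is dominant},\ m(p)=m\}.
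\]
Put $H=\{s\mid m_s>0\}$. A node is \emph{frozen} if $m_s=p_s=0$, and \emph{active} otherwise. A \emph{gap} of color $a$ is a maximal nonempty run of frozen nodes $(a,j)$, $j_1<j<j_2$, where $0\le j_1<j_2\le\infty$. Its \emph{width} is $k_a=j_2-j_1$, and its \emph{span} is the real interval $(j_1/c_a,j_2/c_a)$.

\begin{lemma}\label{lem:gap}
If $j$ is an end of a gap of color $a$ and $j\ne0,\infty$, then $p_{(a,j)}=0<m_{(a,j)}$. The vector $L$ vanishes on the gap. No node of $H$ of an adjacent color has its height in the span. The spans of gaps of adjacent colors are equal or disjoint.
\end{lemma}

\begin{proof}
Formula \eqref{eq:va} defines $p_{(a,j)}$ for real $j$. On $[j_1,j_2]$ this function is concave, nonnegative at the ends and zero at an interior point. So it vanishes there. This gives the first claim. It gives the next two because such a factor of $B$ or node of $H$ would produce a corner. Hence, for gaps of adjacent colors, neither span contains an end of the other.
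\end{proof}

A \emph{rectangle} $X=M\times(\xi_1,\xi_2)$ consists of an interval and a maximal connected set $M$ of colors having a gap with this span. It is \emph{bounded} if $\xi_2<\infty$. Every frozen node lies in exactly one rectangle.

\subsection{Angle variable}
Let $m$ be an integral content. Following \cite{KTT}, put
\[
\Jb(m)=\{(J_{s,i})_{s\in H,\,i\in\Z}\mid J_{s,i}\in\Z,\
J_{s,i}\le J_{s,i+1},\ J_{s,i+m_s}=J_{s,i}+p_s\}.
\]
For $\nu\in\Z^H$ and $t\in\T$ define the \emph{slide} $\sigma^\nu$ and the linear flow $T^t$ by
\[
(\sigma^\nu J)_{s,i}=J_{s,i+\nu_s}+(A\nu)_s,\qquad
(T^tJ)_{s,i}=J_{s,i}+h(t)_s .
\]
Write $T_s=T^{e_s}$, and let $\J(m)$ be the quotient of $\Jb(m)$ by the slides.

If $p_s=0$, then $J_{s,i}$ does not depend on $i$ and we write $J_s$. Put $J_{(a,0)}=0$. For a bounded rectangle $X=M\times(\xi_1,\xi_2)$, define a weight $\mu=\mu_X(J)$ of the root system of $M$ by
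\[
\mu_a=\langle\alpha_a^\vee,\mu\rangle=J_{(a,j_2)}-J_{(a,j_1)}
\qquad(a\in M,\ j_i=c_a\xi_i).
\]
For $\beta\in\bigoplus_{a\in M}\Z\alpha_a$, let $\tau_X(\beta)$ add $\langle\alpha_b^\vee,\beta\rangle$ to every rigging of color $b$ and height at least $\xi_2$, for all colors $b$. This adds $\beta$ to $\mu_X$. By Lemma \ref{lem:gap} it does not change $\mu_{X'}$ for $X'\ne X$. Therefore
\[
wJ=\tau_X(w\mu-\mu)J\qquad(w\in W_M)
\]
defines commuting actions of the Weyl groups $W_M$. Put
\[
W(m)=\prod_{X\text{ bounded}}W_M .
\]
Lemma \ref{lem:gap} also gives
\begin{equation}\label{eq:tau}
\tau_X(k_a\alpha_a)=\sigma^{e_{(a,j_2)}-e_{(a,j_1)}} .
\end{equation}
On $[j_1,j_2]$ the function $(A\nu)_{(a,j)}$, $\nu\in\Z^H$, is affine with integer slope. The same is true of $h(e_s)_{(a,j)}$ if $s$ lies in no bounded gap. The corresponding operators change $\mu_a$ by a multiple of $k_a$, so they commute with $W(m)$ up to the slides \eqref{eq:tau}. Thus $W(m)$ acts on $\J(m)$, and these $T_s$ act on the set $\J(m)/W(m)$ of \emph{angle variables}.

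\subsection{Direct and inverse scattering transforms}\label{subsec:dis}
A \emph{staircase} is a doubly infinite path in $\Z^2$ with steps $(1,0)$ and $(0,1)$. A \emph{system} $J$ is a family of staircases $\Gamma_s$, one for each node, all but finitely many of which are the vertical axis. A step of $\Gamma_s$ from $(i-1,y)$ to $(i,y)$ is regarded as a string at $s$ with rigging $J_{s,i}=y$. The elements of $\Jb(m)$ are thus systems, with the vertical axis at each $s\notin H$.

A \emph{cut} of $J$ at \emph{time} $t$ is a pair $(t,\nu)\in\T^2$ such that $(\nu_s,P_s(t,\nu))\in\Gamma_s$ for all $s$.

\begin{proposition}\label{pr:pi}
For every system $J$ there is a unique family of paths $\pi_J(t,t')$ of degree $t'-t$, indexed by $t\le t'$, with the following properties.
\begin{enumerate}
\item $\pi_J(t,t'')=\pi_J(t,t')\ot\pi_J(t',t'')$.
\item If $(t,\nu)$ and $(t',\nu')$ are cuts, then $\pi_J(t,t')$ is the highest path with riggings $J_{s,i}-P_s(t,\nu)$, $\nu_s<i\le\nu'_s$.
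\end{enumerate}
\end{proposition}

Appendix \ref{app:cut} proves this and gives an algorithm that finds cuts before and after any given time.

On general systems, $\sigma^\nu$ translates $\Gamma_s$ by $(-\nu_s,(A\nu)_s)$, and $T^d$ translates it by $(0,h(d)_s)$. Hence
\begin{equation}\label{eq:equiv}
\pi_{\sigma^\nu J}=\pi_J,\qquad \pi_{T^dJ}(t,t')=\pi_J(t-d,t'-d).
\end{equation}
Suppose $d\ge0$ and $T^dJ$ is a slide of $J$. Then $\pi_J(t,t+Nd)=\pi_J(t,t+d)^N$. These powers all become highest when one fixed path is put in front, so $\pi_J(t,t+d)$ has dominant weight.

For $J\in\Jb(m)$ we have $T^LJ=\sigma^mJ$. The inverse scattering map is
\[
\Psi(J)=\pi_J(0,L)\in B .
\]

\begin{theorem}\label{th:phi}
For every integral content $m$, the map $\Psi$ induces a bijection $\J(m)/W(m)\to\Pth(m)$.
\end{theorem}

The direct scattering map $\Phi$ is its inverse. On a highest state, $\Phi$ is the quasi-periodic extension of the riggings of $\phi(p)$, as in \cite{KTT}.

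\subsection{Solution of initial value problem}

\begin{theorem}\label{th:main}
Let $m$ be an integral content and $s$ a node.
\begin{enumerate}
\item For every $J\in\Jb(m)$ there is $v\in B^s$ with $v\ot\Psi(J)=\Psi(T_sJ)\ot v$. If $s$ is active, then $\Psi(J)$ has no other carrier in $B^s$.
\item If $s$ lies in no bounded gap, then every state in $\Pth(m)$ is $T_s$-evolvable, and the following diagram commutes:
\[
\begin{CD}
\Pth(m) @>{\Phi}>> \J(m)/W(m)\\
@V{T_s}VV @VV{T_s}V\\
\Pth(m) @>{\Phi}>> \J(m)/W(m)
\end{CD}
\]
\item If $s$ lies in a bounded gap, then some state in $\Pth(m)$ is not $T_s$-evolvable.
\end{enumerate}
\end{theorem}

Both theorems are proved in Appendix \ref{app:main}. For $\g=A^{(1)}_1$ and $B$ a power of $B^{1,1}$ there are no bounded gaps, and they reduce to \cite[Theorems 3.11 and 3.12]{KTT}. Fractional contents are covered by the next result.

\begin{corollary}\label{cor:frac}
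Let $m$ be any content and let $km$ be integral. Form $\J(km)$ and $W(km)$ for $B^{\ot k}$. Then $p\mapsto\Phi(p^k)$ is a bijection from $\Pth(m)$ onto the set of fixed points of $T^L$ in $\J(km)/W(km)$. For active $s$, every $p\in\Pth(m)$ has exactly one carrier in $B^s$, and the bijection intertwines $T_s$.
\end{corollary}

\begin{proof}
By \eqref{eq:equiv}, $T^L$ corresponds to the cyclic shift of the $k$ factors of $B^{\ot k}$. Its fixed points are the powers $p^k$, and $m(p^k)=k\,m(p)$. The unique carrier of $p^k$ is again a carrier of $p^k$ after it has passed one factor $p$. So it is a carrier of $p$.
\end{proof}

\begin{example}
In \eqref{eq:intro} we have $L=6e_{(1,1)}$ and $m=2e_{(1,2)}+e_{(2,2)}$. All vacancy numbers vanish except $p_{(1,1)}=3$. The only bounded rectangle is $\{2\}\times(0,2)$. In the coordinates $(x,y)=(J_{(1,2)},J_{(2,2)})$,
\[
\J(m)=\Z^2/\bigl(\Z(4,-2)+\Z(-2,4)\bigr),
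\]
and $W(m)$ is generated by $(x,y)\mapsto(x+y,-y)$. The six points $(x,0)$ are fixed and give the shifts of $\Psi(0,0)=112233$. The six points $(x,1)$ form three orbits and give the shifts of $213213=\Psi(0,1)=\Psi(1,-1)$. The flow $T_{(2,1)}$ adds $(0,1)$, so these two representatives lead to the two outputs $\Psi(0,2)=223311$ and $\Psi(1,0)=311223$.

The three orbits of size two are the fixed points of the translation by $(3,0)$. They correspond to the states $213,321,132$ of content $e_{(1,2)}+\frac12e_{(2,2)}$.
\end{example}

\subsection{The type $A^{(2)}_{2n}$}\label{subsec:a2n}
Take the classical subalgebra to be $C_n$, and halve the entries $A_{(a,j),(n,k)}$ in \eqref{eq:va}. With this change Propositions \ref{pr:m} and \ref{pr:pi}, Theorem \ref{th:phi}, Theorem \ref{th:main}(1),(2) and Corollary \ref{cor:frac} hold for $A^{(2)}_{2n}$. This is shown in Section \ref{subsec:a2nproof}.

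\section{Relation with Bethe ansatz at $q=0$}\label{sec:ba}

Let $m$ be an integral content, and put $F_{ss'}=\delta_{ss'}p_s+A_{ss'}m_{s'}$ for $s,s'\in H$.

\subsection{Counting states}
The count of off-diagonal solutions of the string center equation in \cite{KN} leads to the number
\[
\Omega(m)=\det F\prod_{s\in H}\frac1{m_s}\binom{p_s+m_s-1}{m_s-1}.
\]
It was proposed in \cite{KT1,KT2} as a count of states, under evolvability assumptions.

\begin{corollary}
We have $|\J(m)|=\Omega(m)$. Hence $|\Pth(m)|\le\Omega(m)$, with equality if and only if $m$ has no bounded gap.
\end{corollary}

\begin{proof}
An element of $\Jb(m)$ consists of the vector $(J_{s,1})\in\Z^H$ and, for each $s$, a sequence of $m_s$ nonnegative differences with sum $p_s$. The slides $\sigma^{m_se_s}$ fix the differences and add the columns of $F$ to the vector. They generate a subgroup of index $\prod m_s$, and slides act freely by Appendix \ref{app:cut}. This gives $|\J(m)|=\Omega(m)$. If color $a$ has a bounded gap, then $k_a\ge2$. By \eqref{eq:div} below, the corresponding reflection moves every class with $\mu_a=1$.
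\end{proof}

With Corollary \ref{cor:frac}, this expresses each dominant weight multiplicity of $B$ as a sum of nonnegative terms indexed by contents. The character formula of \cite{KN} is a sum with cancellations.

\subsection{Periodicity}
Let $p=\Psi(J)$, and suppose that $T_s^r(p)$ is defined for all $r\ge0$. By Theorem \ref{th:main}(1), $T_s^r(p)=\Psi(T_s^rJ)$, even if $s$ lies in a bounded gap. The fundamental period of $p$ is therefore the least $r\ge1$ with $T_s^rJ\in W(m)J$ in $\J(m)$. By the preceding proof it divides the least $\mathcal N\ge1$ such that
\[
\mathcal N\,F^{-1}\bigl(h(e_s)_{s'}\bigr)_{s'\in H}\in\Z^H .
\]
By Cramer's rule, $\mathcal N$ is the least common multiple proposed for type $A$ in \cite{KT1,KT2}.

\section{Summary}\label{sec:sum}
The inverse scattering transform of \cite{KTT} extends to all states of all tensor products of nonexceptional KR crystals. Two changes are needed: the action variable may be fractional, and the Jacobi variety must be divided by $W(m)$. The flows at active nodes are defined and linear on every level set. For fractional contents we make no claim about the flows at frozen nodes. We have not treated the exceptional types, since the proofs depend on the KKR bijection in the generality of \cite{OSS}.

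\appendix

\section{KKR bijection}\label{app:kkr}

For a multiset $K$ of strings and a vector $Q$, let $K+Q$ be obtained by adding $Q_s$ to each rigging at $s$. If $K$ has configuration $m$, the \emph{corigging} of $(s,J)$ in degree $t$ is $P_s(t,m)-J$. We call $K$ a \emph{rigged configuration} of degree $t\ge0$ if all riggings and coriggings are nonnegative. Concavity then gives $P_s(t,m)\ge0$ for every $s$.

We use the following results of \cite{OSS}, which builds on \cite{KSS,DS} for type $A$, on \cite{OSSS} for type $D$, and on \cite{SS} for the crystal operators.

\begin{enumerate}
\item[(K1)] The map $\phi$ is an $R$-invariant bijection from highest paths of degree $t$ to rigged configurations of degree $t$. Each string at $(a,j)$ lowers the weight by $j\alpha_a$ from that of the vacuum.
\item[(K2)] It extends injectively to all paths of degree $t$, with the following action of Kashiwara operators. Add a fictitious string of color $a$, length $0$ and rigging $0$, and let $\rho$ be the least rigging of color $a$. If $\ft_a$ acts nontrivially, it lengthens by one a longest string of color $a$ and rigging $\rho$, and gives it rigging $\rho-1$. If $\rho=0$, then $\et_a$ gives $0$. Otherwise $\et_a$ shortens by one a shortest such string and gives it rigging $\rho+1$. All other coriggings are kept.
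\item[(K3)] Let $\star$ be the Lusztig involution. It preserves degrees, permutes the classical components and satisfies $(x\ot y)^\star=y^\star\ot x^\star$. For highest $x$, one obtains $\phi(\hw x^\star)$ from $\phi(x)$ by exchanging riggings and coriggings.
\item[(K4)] Let $D$ be the intrinsic energy, with the sign used in \cite{ST}. For suitably normalized $d_a$ and highest $x$ of configuration $m$, the value $-D(x)$ is, up to a constant, $\frac12\,m\cdot Am$ plus the sum of the coriggings weighted by the $d_a$.
\item[(K5)] In types $A^{(1)}_n$ and $D^{(1)}_n$ the maps $\phi^{\pm1}$ are computed, on all paths, by the algorithm recalled below. Paths of the other types embed into these, compatibly with $\ot$, $R$ and $\hw$. On rigged configurations the embedding copies colors and rescales lengths, riggings and vacancy numbers.
\end{enumerate}

Part (1) of the next lemma is the usual linearization on the infinite lattice \cite{KOSTY}. Part (2) extends \cite[Lemma C.1]{KTT}.

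\begin{lemma}\label{lem:cat}
\textup{(1)} If $u$ is a vacuum and $x$ is any path, then $\phi(u\ot x)=\phi(x)+h(\deg u)$.

\textup{(2)} If $x,y$ are highest and $x$ has degree $t$ and configuration $m$, then
\[
\phi(x\ot y)=\phi(x)\sqcup\bigl(\phi(y)+P(t,m)\bigr).
\]
\end{lemma}

\begin{proof}
By (K5) we may work in type $A$ or $D$. There $\phi^{-1}$ reads off the path from the right by steps of four kinds: splitting a factor, which keeps all strings; adding singular strings (those of corigging $0$) of length $1$; doubling or halving all data, for spin columns; and the box removal $\delta$. These steps and their inverses depend only on lengths and coriggings. As $\phi(u)$ is empty, (1) follows.

The right side of (2) is a rigged configuration in which the strings of $y$ have their original coriggings. We claim that the steps which read off $y$ act on these strings as they do on $\phi(y)$, and leave $\phi(x)$ as it is. Only $\delta$ needs an argument. It visits the colors in a prescribed order and selects in each a shortest singular string whose length is at least a bound set by the earlier selections. When the search passes over a node without selecting, $\delta$ lowers the vacancy number there by one. For the $y$ part alone the new vacancy number is nonnegative, so the old one is positive. The strings of $x$ at this node therefore have positive corigging in the union. Hence the same selections can be made in the union.
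\end{proof}

A \emph{stripping step} on a multiset of strings is an operation
\[
K\longmapsto\et_a\bigl(K-h(t)\bigr)+h(t),\qquad t\le0,
\]
where $K-h(t)$ is the image of a path under $\phi$. It shortens one string, whose rigging is negative. It changes each rigging by at most $|t|+2$.

\begin{lemma}\label{lem:strip}
If $x\ot z$ is highest, then a sequence of stripping steps turns $\phi(x\ot z)-h(\deg x)$ into $\phi(\hw z)$. The number of steps and the values $|t|$ are bounded in terms of the depth of $x$, of $|\deg x|$ and of $\max_{a\ne0}\veps_a(z)$.
\end{lemma}

\begin{proof}
We first show that if $x$ is highest and not a vacuum, then $u\ot x=u'\ot x'$ for some vacua $u,u'$ and some $x'$ that is not highest.

Let $x$ have degree $t$ and configuration $m$. Since $m\cdot Am>0$, some node $s$ has $m_s>0$ and $(Am)_s>0$. Let $a$ be its color, and let $r$ be the maximum of $h(t)_{s'}-J$ over the strings $(s',J)$ of color $a$. Then $r\ge1$. Put $d=re_{(a,1)}+R\sum_{b\ne a}e_{(b,1)}$. For large $R$, the multiset $\phi(x)+h(d-t)$ is a rigged configuration of degree $d$ whose least rigging of color $a$ is $0$. Write its path as $v\ot x'$ with $v\in B^{a,1}$.

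Choose $R'$ so that its strings of color $a$ form a rigged configuration of degree $R'e_{(a,1)}$, with path $y$. If $R$ is large enough, the other strings, with the vacancy numbers of $y$ subtracted, form a rigged configuration of degree $d$, with path $y'$. Lemma \ref{lem:cat}(2) gives $v\ot x'\ot u_{(a,1)}^{R'}=y\ot y'$. So $v$ is the first factor of $y$, and $\wt v\in\varpi_a-\Z_{\ge0}\alpha_a$. Since $v$ is highest, $v=u_{(a,1)}$. By Lemma \ref{lem:cat}(1), $x'$ has a rigging $-1$, and $u\ot x=u'\ot x'$ for suitable vacua. The paths $x,x'$ have equal depth, and $|\deg x'|$ is bounded in terms of this depth and $|t|$.

Now allow $x\ot z$ to be any path and proceed as follows. If $x$ is highest and not a vacuum, replace it by $x'$. If $x$ is a vacuum, delete it. Neither operation changes $\phi(x\ot z)-h(\deg x)$. Whenever $x\ot z$ is not highest, apply some $\et_a$. This is a stripping step, and it lowers either the depth of $x$ or the distance from $z$ to $\hw z$. The process ends at $\hw z$, and Lemma \ref{lem:hw} gives the bound.
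\end{proof}

\begin{lemma}\label{lem:bdd}
If $p\in B$ has dominant weight, then the lengths of the strings of $\phi(\hw p^N)$ are bounded independently of $N$.
\end{lemma}

\begin{proof}
By (K5) we may assume type $A$ or $D$. Put $y_N=\hw p^N$, fix a color $a$, and write
\[
y_N\ot u_{(a,l)}=v_N\ot z_N,\qquad p^N\ot u_{(a,l)}=v'_N\ot z'_N
\qquad(v_N,v'_N\in B^{a,l}).
\]
All bounds below are uniform in $N$ and $l$. Suppose first that the depth of $v_N$ is bounded. By Lemma \ref{lem:hw} the two paths differ by boundedly many Kashiwara operators, so $\wt z'_N=N\wt p+O(1)$. For $i\le N$, the path $z'_i$ is a right factor of $z'_N$. Hence the first $i$ factors of $z'_N\in B^{\ot N}$, and also those of $z_N$, have weight $i\wt p+O(1)$. So $\veps_b(z_N)$ is bounded for every color $b$.

Apply Lemma \ref{lem:strip} to $v_N\ot z_N$, whose rigged configuration is $\phi(y_N)$. The final riggings are nonnegative, so every string of $\phi(y_N)$ at $(a,j)$ has rigging at least $\min(j,l)-O(1)$. Letting $l$ grow, we get the bound $j-O(1)$.

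Next apply Lemma \ref{lem:strip} to $y_N=x\ot z$ with $x\in B$, so that $\hw z=y_{N-1}$. A string of color $a$ longer than a fixed constant never has negative rigging during this process. It therefore occurs with the same length in $\phi(y_{N-1})$. Descending to $N=0$ shows that there is no such string.

It remains to bound the depth of the highest element $v_N$. The depth is $0$ if $B^{a,l}$ is classically irreducible. This settles type $A$ and the two spin colors of $D^{(1)}_n$. For $a\le n-2$, the weight of $v_N$ is obtained from the $a\times l$ rectangle by removing vertical dominoes. Their number is the total length of the strings of color $n$ in $\phi(v_N)$. These strings have bounded length, because those of $\phi(y_N)$ do and reading off a factor only shortens strings or creates strings of length $1$. Finally, if $\phi(v_N)$ has $N_b$ strings of color $b$, the inequalities $P_{(b,1)}\ge0$ say that $\varpi_a-\sum N_b\alpha_b$ is dominant. So $N_n$ is bounded too.
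\end{proof}

\section{Proof of Proposition \ref{pr:pi}}\label{app:cut}

Fix a system, and take $\ell$ such that $\Gamma_s$ is the vertical axis for $s\notin S_\ell$.

\begin{lemma}\label{lem:cut}
\textup{(1)} Let $\nu\ge0$ be supported in $S_\ell$, with $P(t,\nu)\ge0$ and $t\le t'$. Then $\nu$ and $P(t,\nu)$ are bounded in terms of $t'$ and $\ell$. They vanish if $t'=0$.

\textup{(2)} If $(t,\nu)$ and $(t',\nu')$ are cuts and $t\le t'$, then $\nu\le\nu'$ and $P(t,\nu)\le P(t',\nu')$.

\textup{(3)} For every $t^0$ supported in $S_\ell$ there is a cut at a time $t\in t^0+\{0,1\}^{S_\ell}$.
\end{lemma}

\begin{proof}
(1) We have $0\le P(t,\nu)\le h(t')-A\nu$. Hence $\nu\cdot A\nu\le\nu\cdot h(t')$, and $A$ is positive definite.

(2) Two points of a staircase are comparable. So the difference of the two cuts is $(\nu^+,P^+)-(\nu^-,P^-)$, where the two pairs are nonnegative and are supported on disjoint sets of nodes. Let $t^\pm$ be their times, given by \eqref{eq:dd}. Then $t^-\le t^+$, and $t^\pm_s\le0$ off the support of $(\nu^\pm,P^\pm)$. Thus $t^-\le0$ everywhere, and $(\nu^-,P^-)=0$ by (1).

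(3) Choose a point on each $\Gamma_s$, $s\in S_\ell$, and continue $P$ as a constant in $j$ beyond $S_\ell$. This is a cut whose time is supported in $S_\ell$. By \eqref{eq:dd}, a step forward on $\Gamma_s$ raises $t_s$ by $1$ or $2$ and raises no other component. While some $t_s<t^0_s$, step forward on $\Gamma_s$. The time stays bounded above, so (1) bounds the total displacement, and the process stops with $t\ge t^0$. Then, while some $t_s\ge t^0_s+2$, step backward on $\Gamma_s$. This keeps $t\ge t^0$ and stops for the same reason.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:pi}]
Given $t\le t'$, use (3) with $\ell$ large to choose cuts before $t$ and after $t'$. By (2), the strings between them give a rigged configuration. We must define $\pi_J(t,t')$ as the middle factor of its path. Any two choices of cuts are enclosed by a third, so Lemma \ref{lem:cat}(2) shows that the result is independent of the choice. Both properties follow.
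\end{proof}

We note two consequences. First, slides act freely. Indeed, if $\sigma^\nu J=J$, then $J$ has two cuts at the same time that differ by $\nu$, and $\nu=0$ by (2). Second, $\J(m)$ is finite. Indeed, by (3) each class has a representative with a cut $(t,0)$, $t\in\{0,1\}^{S_\ell}$, and only finitely many staircases with a given nonzero period pass through a given point.

\section{Proof of Proposition \ref{pr:m}}\label{app:move}

\subsection{Periodic systems}
Let $m$ be an integral content. A system is \emph{periodic of type $(L,m)$} if each $\Gamma_s$ is invariant under translation by $(m_s,p_s)$, and if for $s\notin H$ it starts along the vertical axis and has finitely many strings. Such a system is an element of $\Jb(m)$ together with finitely many strings at frozen nodes, which we call \emph{defects}. Slides of periodic systems are always supported on $H$. We still have $T^LJ=\sigma^mJ$, and we put $\Psi(J)=\pi_J(0,L)$.

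\begin{lemma}\label{lem:lift}
Let $p\in B$ have dominant weight, and let $v$ be a carrier of $p$, possibly the empty path. Then for some $k$ and $m'$ there is a periodic system $J$ of type $(kL,m')$ with $\Psi(J)=p^k$ and $\pi_J(-\deg v,0)=v$.
\end{lemma}

\begin{proof}
Choose a vacuum $u$ such that $u\ot v\ot p^N$ is highest for all $N$. Regard $K=\phi(u\ot v\ot p^N)-h(\deg u+\deg v)$ as a system whose staircases start along the vertical axis. By Lemmas \ref{lem:strip} and \ref{lem:bdd}, its strings lie in some $S_\ell$ independent of $N$. For $0\le i<N$ we have $\pi_K(iL-\deg v,(i+1)L)=v\ot p$.

By Lemma \ref{lem:cut}(3) there are cuts $\gamma_i^-$ before $iL-\deg v$ and $\gamma_i^+$ after $iL$ whose times minus $iL$ lie in a fixed finite set. By Lemma \ref{lem:cut}(1), the pieces of the staircases between $\gamma_i^-$ and $\gamma_i^+$ have finitely many possible shapes. For large $N$, these relative times and shapes coincide for two indices $i$ and $i+k$. Then $\gamma^\pm_{i+k}-\gamma^\pm_i=(kL,m')$ for both signs. Moreover $m'\ge0$ and $P(kL,m')\ge0$ by Lemma \ref{lem:cut}(2).

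The piece of $\Gamma_s$ from $\gamma_i^-$ to $\gamma_{i+k}^+$ ends with the translate of its own initial part by $(m'_s,P_s(kL,m'))$. It therefore extends to a staircase invariant under this translation. If the translation is zero, extend it vertically. These extensions do not change $\pi$ between the two cuts. Finally apply $T^{-iL}$ and a slide that makes the staircases with $m'_s=0$ start along the vertical axis.
\end{proof}

\subsection{Moves}
Let $J$ be periodic and let $(j_1,j_2)$ be a gap of color $a$. Plot the points (length, rigging) of the strings of color $a$ with length in $[j_1,j_2]$, including $(0,0)$ if $j_1=0$. Let $\eta$ be a convex integer-valued function on the integers of $[j_1,j_2]$, eventually constant if $j_2=\infty$. Suppose that no plotted point lies below its graph. Raising $\eta(j_1)$ preserves convexity, and we always raise it to $J_{(a,j_1)}$.

Let $j$ be the largest length of a plotted point on the graph, and suppose $j<j_2$. The \emph{move} defined by $\eta$ does the following:
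\begin{enumerate}
\item if $j>j_1$, it deletes one defect at $(a,j)$ of rigging $\eta(j)$;
\item it subtracts $A(e_{(a,j+1)}-e_{(a,j)})$ from all riggings;
\item if $j+1<j_2$, it creates a defect at $(a,j+1)$ of rigging $\eta(j+1)-1$.
\end{enumerate}

Let $\nu$ be the configuration of the defects of $J$. Define the periodic system $J^*$ by $\Gamma_s^*=(\nu_s,-(A\nu)_s)-\Gamma_s$, so that its riggings are $-J-A\nu$. A cut $(t,\nu')$ of $J$ corresponds to the cut $(-t,\nu-\nu')$ of $J^*$, and between two cuts riggings and coriggings are exchanged. By (K3), on taking middle factors,
\begin{equation}\label{eq:star}
\hw\pi_{J^*}(-t',-t)=\hw\bigl(\pi_J(t,t')^\star\bigr)\qquad(t\le t').
\end{equation}
A \emph{dual move} is a move conjugated by the involution $*$. Let $\sim$ be the equivalence relation generated by slides, moves and dual moves. It is preserved by $*$. Let $\T_{\rm act}\subset\T$ be spanned by the active nodes. It contains $L$ by Lemma \ref{lem:gap}.

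\begin{proposition}\label{pr:if}
If $J\sim J'$, then $\pi_J(t,t')=\pi_{J'}(t,t')$ for all $t\le t'$ in $\T_{\rm act}$. In particular $\Psi(J)=\Psi(J')$.
\end{proposition}

\begin{proof}
We first prove
\begin{equation}\label{eq:hw}
\hw\pi_J(t,t')=\hw\pi_{J'}(t,t').
\end{equation}
By \eqref{eq:equiv} and \eqref{eq:star}, we may assume that $J'$ is obtained from $J$ by the move above. We shall realize it by $\ft_a$.

Choose cuts of $J$ and of $J'$ before $t$ and after $t'$. Put
\[
\nu^0=-Rm-r(e_{(a,j_1)}+e_{(a,j_2)}),
\]
omitting the last term if $j_2=\infty$. Let $K$ be the system that retains the defects of $J$ and the strings $J_{s,i}$ with $s\in H$ and $\nu^0_s<i\le Rm_s$, and is continued vertically. Fix $R$ so large that the chosen cuts stay away from the ends of these ranges.

We construct a cut $(t^0,\nu^0)$ of $K$ with $t^0\le t$, writing $P^0=P(t^0,\nu^0)$. Take $\ell$ large. In color $a$ let $P^0=\eta$ on $[j_1,j_2]$. At the other nodes of color $a$, give $P^0$ large positive second differences in $S_\ell$ and make it constant beyond. At those nodes $P^0$ is then strictly below all riggings of $K$, and $t^0_s\le t_s$ by \eqref{eq:dd}. Inside the gap, $t^0_s\le0=t_s$ because $\eta$ is convex and $A\nu^0$ is affine. At the ends of the gap, $t^0_s\le t_s$ once $r$ is large. Lastly, in the other colors take $t^0$ very negative on $S_\ell$.

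Take a cut at a time $t^1\ge t'$ far beyond all strings of $K$. The path $x=\pi_K(t^0,t^1)$ is highest, $\phi(x)=K-P^0$, and $\ft_ax\ne0$. By (K2), $\ft_a$ lengthens a string at $(a,j)$ of rigging $\eta(j)$ in $K$. Let $K'$ be the system with strings $\phi(\ft_ax)+P^0$, numbered from $\nu^0_s+1$. By Lemma \ref{lem:cat}(1), $\ft_ax=\pi_{K'}(t^0,t^1)$.

The system $K'$ agrees with $J'$ between the chosen cuts. Indeed, if $j=j_1>0$, one of many equal strings disappears. If $j+1=j_2$, the new string is the first one on its staircase. All other changes are those of the move. Hence $\pi_J(t,t')$ and $\pi_{J'}(t,t')$ are corresponding factors of $x$ and $\ft_ax$. This proves \eqref{eq:hw}.

Now let $s$ be active. Since $\J(m)$ is finite, some $T_s^r\sigma^{-\nu}$ with $r\ge1$ fixes the staircases of $J$ indexed by $H$. On each gap the vertical shift $rh(e_s)-A\nu$ is affine. It vanishes at the finite ends and is eventually constant in $j$, so it vanishes on the gap. Thus $T_s^rJ$ is a slide of $J$, and we may take the same $r$ for $J'$. Applying Lemma \ref{lem:hw} to \eqref{eq:hw} with $t'=t+Nre_s$ gives $\pi_J(t,t+re_s)=\pi_{J'}(t,t+re_s)$. In particular the first factors agree, for all $t\in\T_{\rm act}$ and all active $s$.
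\end{proof}

\begin{proposition}\label{pr:onlyif}
Let $J$ be periodic of type $(L,m)$ and $p=\Psi(J)$. Then $\phi(\hw p^N)$ has configuration $Nm+O(1)$. If $J'$ is periodic of type $(L,m')$ and $\Psi(J')=p$, then $m'=m$ and $J'\sim J$.
\end{proposition}

\begin{proof}
All bounds are uniform in $N$, which is taken large. Let $K$ be a finite multiset of strings of bounded lengths. Say that $K$ \emph{represents} a periodic system $I$ of type $(L,m)$ if $K=K^-\sqcup K^0\sqcup K^+$ with the following properties.
\begin{enumerate}
\item[(a)] $K^\pm$ consist of boundedly many strings at active nodes. At each node $s$, those of $K^-$ have the lowest riggings, which are $O(1)$. Those of $K^+$ have the highest riggings, which are $Np_s+O(1)$.
\item[(b)] Let $\nu^-$ be the configuration of $K^-$. Then $K^0+A\nu^-$ consists of the defects of $I$ and the strings $I_{s,i}$ with $s\in H$ and $1\le i\le Nm_s+O(1)$. The number of defects, their riggings and the $I_{s,1}$ are bounded.
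\end{enumerate}
Transferring the lowest string of $K^0$ at $s\in H$ to $K^-$ replaces $I$ by $\sigma^{e_s}I$. At active nodes outside $H$ we have $p_s>0$, so (a) determines $K^\pm$ there. Hence two systems represented by the same $K$ differ by a slide.

\emph{Claim.} If $K$ represents $I$ and a stripping step with bounded $|t|$ turns $K$ into $K'$, then $K'$ represents some $I'\sim I$.

Let the step shorten a string from $(a,j+1)$ to $(a,j)$. This string has negative rigging and is lowest at its node. If $(a,j+1)$ is active, we may therefore assume, after a slide, that it belongs to $K^-$. By (K2) the shortened string is lowest at its new node. Put it in $K'^-$ if that node is active and in $K'^0$ if it is frozen. The other strings keep their places, and their riggings increase by $A(e_{(a,j+1)}-e_{(a,j)})$. This defines $I'$. If neither node is frozen, the change of $A\nu^-$ cancels this increase, and $I'=I$.

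Otherwise $j_1\le j<j_2$ for a gap of color $a$. Let $\rho\le0$ be the least rigging of color $a$ in $K'-h(t)$, counting the fictitious string. Put
\[
\eta(i)=\rho+\bigl(h(t)+A\nu'^-\bigr)_{(a,i)}\qquad(j_1\le i\le j_2).
\]
This is convex by \eqref{eq:dd}, since $t\le0$, $\nu'^-\ge0$, and $\nu'^-$ vanishes on the gap. We have $K-h(t)=\ft_a(K'-h(t))$. Comparing with (K2), we see that $I$ is obtained from $I'$ by the move defined by $\eta$, followed by the addition of $A(\nu^--\nu'^-)$. The vector $\nu^--\nu'^-$ is $0$, $-e_{(a,j_1)}$ or $e_{(a,j_2)}$. The staircases at the ends of a gap are horizontal, so this addition is a slide. This proves the claim.

Choose cuts of $J$ at times $t^-\le0\le t^+$ that enclose all defects. Then $\pi_J(t^-,t^++NL)=x\ot p^N\ot y$ is highest, and $x,y$ do not depend on $N$. The multiset $\phi(x\ot p^N\ot y)-h(\deg x)$ represents a slide of $J$. By Lemma \ref{lem:strip} and the claim, $K=\phi(\hw(p^N\ot y))$ represents some $I\sim J$.

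Write $\hw\bigl((p^N\ot y)^\star\bigr)=y'\ot z$ with $\deg y'=\deg y$. Then $\veps_a(z)$ is bounded and $\hw z=\hw((p^N)^\star)$. By (K3), the multiset $\phi(y'\ot z)-h(\deg y)$ has riggings $P(NL,\kappa)-K$, where $\kappa$ is the configuration of $K$. By (b) and the periodicity of $I$, it represents a slide of $I^*$, with the roles of $K^-$ and $K^+$ exchanged. Stripping once more, we find that $\phi(\hw((p^N)^\star))$ represents a system equivalent to $J^*$.

This last multiset depends only on $p$ and $N$, and by (K3) it has the same configuration as $\phi(\hw p^N)$. This gives the first assertion, and hence $m'=m$. The same multiset also represents a system equivalent to $J'^*$. So $J^*\sim J'^*$ and $J\sim J'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:m}]
By Lemma \ref{lem:lift} and Proposition \ref{pr:onlyif}, $\phi(\hw p^{kN})$ has configuration $Nm'+O(1)$. By Lemma \ref{lem:strip}, the configurations for consecutive powers of $p$ differ by a bounded amount. Hence $m(p)=m'/k$. The last assertion follows from Lemma \ref{lem:cat}(2).
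\end{proof}

\section{Proofs of Theorems \ref{th:phi} and \ref{th:main}}\label{app:main}

\subsection{Removing the defects}
Let $J$ be periodic and $X=M\times(\xi_1,\xi_2)$ a rectangle. Record each defect of color $a$ in $X$ by its length minus $j_1$ and its rigging minus $J_{(a,j_1)}$. These records, together with $\mu_X$ if $X$ is bounded, form the \emph{local datum} of $X$. A \emph{tilt} adds to each recorded rigging of color $a$ an integer $q_a$ times the recorded length, and adds $q_ak_a$ to $\mu_a$. Tilts commute with moves, since one can add the same linear function to $\eta$.

Formula \eqref{eq:va} and Lemma \ref{lem:gap} give the following facts.
\begin{enumerate}
\item[(L1)] A slide tilts each local datum. If $X$ is unbounded, the tilt is trivial.
\item[(L2)] A move of color $a$ in $X$ acts by $\tau_X(-\alpha_a)$ on all strings other than the defects in $X$. Here $\tau_X$ is the identity if $X$ is unbounded. The move does not change the other local data.
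\item[(L3)] In recorded coordinates, the moves in $X$ obey the same rule as for $\xi_1=0$. Up to a tilt, trivial for unbounded $X$, so does the involution $*$. These rules depend only on $(C_{ab})_{a,b\in M}$, the ratios $c_b/c_a$ and the widths $k_a$.
\end{enumerate}
A dual move in $X$ adds $A\kappa$ to the riggings of all strings that it neither deletes nor creates, where $\kappa$ is $0$, $-e_{(a,j_1)}$ or $e_{(a,j_2)}$. From now on we compose it with $\sigma^{-\kappa}$, so that these riggings are unchanged.

Call the moves in $X$, these dual moves, and their inverses the \emph{local moves} in $X$. By (L1)--(L3), slides and local moves in different rectangles can be performed in any order. A sequence of local moves in a bounded $X$ acts on the strings other than its defects by $\tau_X(\beta)$, where $\beta$ is the change of $\mu_X$.

\begin{lemma}\label{lem:loc}
\textup{(1)} $wJ\sim J$ for $J\in\Jb(m)$ and $w\in W(m)$.

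\textup{(2)} All defects in a rectangle can be removed by local moves in it.

\textup{(3)} If two local data $\mu,\mu'$ of a bounded rectangle have no defects and are connected by local moves, then $\mu'\in W_M\mu+\bigoplus_{a\in M}\Z k_a\alpha_a$.
\end{lemma}

\begin{proof}
(1) It suffices to treat the reflection of color $a$ in $X$. Up to a tilt, $\mu_a=r$ with $0\le r<k_a$. In recorded coordinates, apply the moves given by the constant functions $\eta=0,-1,\dots,1-r$. They apply $\tau_X(-r\alpha_a)$, so that $\mu_a=-r$, and produce one defect of length $r$ and rigging $-r$. The dual datum again has $\mu_a=-r$ and a defect of length $r$ and rigging $-r$. So $r$ inverse dual moves erase the defect and change nothing else. By \eqref{eq:tau}, the result is a slide of the reflection of $J$.

\smallskip
(2) \emph{for unbounded $X$.} Let $\nu\ne0$ be the configuration of the recorded defects. The recorded riggings of a defect at $s$ in $J$ and in $J^*$ add up to $-(A\nu)_s$. Since $\nu\cdot A\nu>0$, one of them is negative for some defect. By symmetry assume this happens in $J$, in color $a$. Let $\rho<0$ be the least recorded rigging of that color. Shorten a shortest defect with this rigging by the rule (K2). This is the inverse of the move given by the constant $\eta=\rho+1$. It lowers the total recorded length, so we conclude by induction.

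\smallskip
(2) \emph{and} (3) \emph{for bounded $X$.} By (L3) we may realize the local data in any convenient automaton. Take the affine algebra with classical Cartan matrix $(C_{ab})_{a,b\in M}$ that is untwisted, unless this matrix is nonsymmetric and $\g$ is twisted. In that case take $A^{(2)}_{2r-1}$ or $D^{(2)}_{r+1}$. For this algebra $k_a=c_ak$ with an integer $k$.

Choose $L$ and $m$, positive exactly at the nodes $(a,k_a)$, such that $P(L,m)=0$. This is possible because the inverse Cartan matrix is positive. The rectangles are now $M\times(0,k)$ and $M\times(k,\infty)$. We place our local data in the first.

The factors of $B$ are perfect of level $k$ \cite{FOS}. Write $\veps=\sum_{i\ge0}\veps_i\Lambda_i$, and similarly $\varphi$. For each dominant weight $\Lambda$ of level $k$ there is exactly one $b_\Lambda\in B$ with $\veps(b_\Lambda)\le\Lambda$ coefficientwise. It has $\veps(b_\Lambda)=\Lambda$, and $\Lambda\mapsto\varphi(b_\Lambda)$ is a permutation. Replacing $(L,m)$ by a multiple, we may assume $\varphi(b_\Lambda)=\Lambda$. Put $g=b_{k\Lambda_0}$.

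On a product of KR crystals of heights at most $k$, the energy $D$ is constant on classical components, and $D(\et_0x)=D(x)-1$ whenever $\veps_0(x)>k$ \cite[Lemma 7.3]{ST}. Hence the process
\begin{equation}\label{eq:proc}
\text{apply }\et_i\text{ as long as }\veps_i>k\delta_{i0}\text{ for some }i
\end{equation}
terminates, at an element with $\veps\le k\Lambda_0$.

\emph{Step 1: $\phi(g)$ has configuration $m$.} In $B$ the process \eqref{eq:proc} always ends at $g$, so $g$ minimizes $D$. By (K4), the largest value of $-D$ for a configuration $m'$ is, up to a constant,
\[
\tfrac12\,m'\cdot Am'+m'\cdot A(m-m')
=\tfrac12\,m\cdot Am-\tfrac12\,(m-m')\cdot A(m-m').
\]
This is maximal only at $m'=m$. All riggings of $g$ are then zero.

\emph{Step 2: the datum $\mu=-\bar\Lambda$ without defects gives the state $b_\Lambda$.} Here $\bar\Lambda=\sum_{a\ne0}\lambda_a\varpi_a$ is the classical part of $\Lambda$. If $\lambda_a>0$ and $u=u_{(a,1)}$, then $\veps(u\ot b_\Lambda)$ is the dominant weight $\Lambda'$ of level $k$ with classical part $\bar\Lambda-\varpi_a$. Write $u\ot b_\Lambda=b\ot v$ with $b\in B$. Then $\veps(b)\le\Lambda'$, so $b=b_{\Lambda'}$. Comparing weights gives $v=u$.

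Iterating, we get $u\ot b_\Lambda^N=g^N\ot u$ for the vacuum $u$ of degree $d=\sum\lambda_ae_{(a,1)}$. By Step 1 and Lemma \ref{lem:cat}(2), this path has configuration $Nm$ and zero riggings. Let $J^0\in\Jb(m)$ have zero riggings. For large $N$, the two sets of staircases agree from the cut $(0,0)$ to a cut of $J^0$ after $d+L$. Hence $b_\Lambda=\pi_{J^0}(d,d+L)=\Psi(T^{-d}J^0)$, and $T^{-d}J^0$ has $\mu=-\bar\Lambda$.

\emph{Step 3: every local datum gives some $b_\Lambda$.} Let $J$ have defects only in $M\times(0,k)$, and put $p=\Psi(J)$. By Lemma \ref{lem:cut}(3) there is a cut $(t,\nu)$ with $t\le0$ supported in $S_k$. Then $(t+L,\nu+m)$ is also a cut, so $\pi_J(t,t+L)=g$. With $x=\pi_J(t,0)$ we get $x\ot p^N=g^N\ot x$.

Since $\veps(g^N)=\varphi(g^N)=k\Lambda_0$, the operators of \eqref{eq:proc} for $x$ act on the right factor of $g^N\ot x$ and lead to a path with $\veps=k\Lambda_0$. Their number does not depend on $N$. So for large $N$ they leave some factor $p$ of $x\ot p^N$ untouched. Then $\veps(p)\le\Lambda$, where $\Lambda$ is $k\Lambda_0$ plus the weight of the preceding factors. Thus $p=b_\Lambda$.

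By Steps 2 and 3 and Proposition \ref{pr:onlyif}, $J$ is equivalent to a system without defects. Slides and local moves in the other rectangle do not change the number of defects in $M\times(0,k)$. This proves (2).

The weights $-\bar\Lambda$ form a set of representatives for the orbits of the affine Weyl group $W_M\ltimes\bigoplus\Z k_a\alpha_a$ on the weight lattice. By (1), \eqref{eq:tau}, Step 2 and Proposition \ref{pr:if}, a datum $\mu$ without defects gives $b_\Lambda$, where $-\bar\Lambda$ represents the orbit of $\mu$. Data connected by local moves give the same state, and hence lie in the same orbit. This proves (3).
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{th:phi}]
By Propositions \ref{pr:if} and \ref{pr:onlyif} and Lemma \ref{lem:loc}(1), $\Psi$ induces a map $\J(m)/W(m)\to\Pth(m)$.

Suppose $J,J'\in\Jb(m)$ and $\Psi(J)=\Psi(J')$. By Proposition \ref{pr:onlyif}, a slide of $J'$ is obtained from $J$ by local moves. It therefore equals $\prod_X\tau_X(\beta_X)J$. By Lemma \ref{lem:loc}(3), $\beta_X\in w_X\mu_X-\mu_X+\bigoplus\Z k_a\alpha_a$ for some $w_X\in W_M$. By \eqref{eq:tau}, $J'$ is a slide of an element of $W(m)J$. This proves injectivity.

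Let $p\in\Pth(m)$. Lemma \ref{lem:lift}, Proposition \ref{pr:onlyif} and Lemma \ref{lem:loc}(2) give a system $J$ of type $(kL,km)$ without defects such that $\Psi(J)=p^k$. We must show $J\in\Jb(m)$. This is a condition only at the nodes with $m_s,p_s>0$.

Since $\Psi(T^LJ)=p^k$, injectivity for $B^{\ot k}$ gives $T^LJ=\sigma^\nu wJ$ for some $\nu$ and $w$. The operators $T^L$, $\sigma^\nu$ and $w$ commute modulo slides at nodes with $p_s=0$. Let $r$ be divisible by $k$ and by the order of $w$. Modulo such slides,
\[
\sigma^{rm}J=T^{rL}J\equiv\sigma^{r\nu}J .
\]
As slides act freely, $\nu_s=m_s$ whenever $p_s>0$. Now $T^L$ and $w$ translate staircases vertically. So for $m_s,p_s>0$ the staircase $\Gamma_s$ is invariant under a translation by some $(m_s,c)$. It is also invariant under $(km_s,kp_s)$, whence $c=p_s$. Thus $J\in\Jb(m)$ and $\pi_J(0,L)=p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
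Put $v=\pi_J(-e_s,0)=\pi_J(L-e_s,L)$. Factoring $\pi_J(-e_s,L)$ in two ways gives $v\ot\Psi(J)=\Psi(T_sJ)\ot v$.

Let $v'\in B^s$ be any carrier of $\Psi(J)$, with output $p'$. Take $J'$ as in Lemma \ref{lem:lift}, so that $\Psi(T_sJ')=p'^k$. Regarding $J$ as a system of type $(kL,km)$, we have $J'\sim J$ by Proposition \ref{pr:onlyif}. If $s$ is active, Proposition \ref{pr:if} gives $v'=v$. This proves (1), and (2) for active $s$.

Let $s$ lie in an unbounded gap. Then $T_s$ tilts the local data of the bounded rectangles, so it commutes with their local moves. Local moves in an unbounded rectangle change only its own defects. By Lemma \ref{lem:loc}(2), those defects do not affect the equivalence class. Hence $T_sJ'\sim T_sJ$ and $p'=\Psi(T_sJ)$. This completes (2).

For (3) we note that
\begin{equation}\label{eq:div}
\tau_X(r\alpha_a)J\text{ is a slide of }J\text{ only if }k_a\text{ divides }r.
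\end{equation}
Indeed, iterating $\tau_X(r\alpha_a)J=\sigma^\nu J$ and using \eqref{eq:tau} gives $k_a\nu=r(e_{(a,j_2)}-e_{(a,j_1)})$.

Let $s=(a,j)$ lie in a bounded gap, and suppose that all of $\Pth(m)$ is $T_s$-evolvable. By (1), the permutation $T_s$ of the finite set $\J(m)$ then maps $W(m)$-orbits into orbits, and so preserves their sizes. Take $J$ with all $\mu_X=0$. It is fixed by $W(m)$. But $T_sJ$ has $\mu_a=j-j_1$, which lies strictly between $0$ and $k_a$. By \eqref{eq:div} its class is not fixed, a contradiction.
\end{proof}

\subsection{The type $A^{(2)}_{2n}$}\label{subsec:a2nproof}
Let $\g'=D^{(2)}_{n+1}$, or $A^{(1)}_1$ if $n=1$. Compare the virtual realizations of $A^{(2)}_{2n}$ and $\g'$ in type $A^{(1)}_{2n-1}$ \cite{OSSh,OSS}. They embed $B^{a,j}$ into the crystal $B^{a,j}$ of $\g'$ for $a<n$, and $B^{n,j}$ into $B^{n,j}\ot B^{n,j}$, compatibly with $\ot$, $R$ and $\hw$. On rigged configurations this embedding doubles the riggings of color $n$ and changes nothing else.

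Call a time or a system of type $\g'$ \emph{even} if its components or riggings of color $n$ are even. Since $\langle\alpha_n^\vee,\alpha_b\rangle$ is even in $\g'$, slides and the maps $\tau_X$ preserve evenness. The set $\J(m)$ for $A^{(2)}_{2n}$ is the even part of the one for $\g'$, with the same gaps and the same action of $W(m)$. The flow $T_{(n,j)}$ becomes $T_{(n,j)}^2$.

An even system has cuts at even times before and after any given time. To find them, run the proof of Lemma \ref{lem:cut}(3) with the vertical steps of color $n$ taken in pairs. So between even times its paths are factors of highest paths of type $A^{(2)}_{2n}$, and are themselves of that type.

Conversely, for a state and a carrier of type $A^{(2)}_{2n}$, the system constructed in Lemma \ref{lem:lift} is even. Removing its defects changes the other riggings by maps $\tau_X$, so the resulting system without defects is even. The statements listed in Section \ref{subsec:a2n} now follow by restriction from $\g'$. The proof of Theorem \ref{th:main}(1),(2) applies with $2e_s$ in place of $e_s$ in color $n$.

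\end{document}
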